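\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lc}{lc}

\title{Upper bounds for centerflats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The centerflat conjecture of Bukh, Matou\v{s}ek, and Nivasch asserts that every $n$-point set in $\R^d$ has a $k$-flat at depth $(k+1)n/(k+d+1)-O(1)$, and that the leading constant is optimal. Such a flat is known to exist for $k=0$, $d-2$, and $d-1$. For $k=1$, Bukh and Nivasch proved the upper bound $2/(d+2)$ on the constant.

We settle the conjecture for all $k$ and $d$. The fraction $(k+1)/(k+d+1)$ is always an upper bound, and it is the true constant \emph{only} in the three known cases. In particular, the conjecture fails for lines in $\R^4$. For lines in high dimension we lower the upper bound from $2/(d+2)$ to $(1+1/\sqrt3+o(1))/d$. We also show that the conjectured value is always correct up to a logarithmic factor.
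\end{abstract}

\section{Introduction}

The \emph{depth} of a $k$-flat $f$ in a finite set $S\subset\R^d$ is the smallest number of points of $S$ in a closed halfspace containing $f$. Depth in a probability measure is defined in the same way. For $0\le k<d$, let
\[
c(k,d)=\inf_\mu\ \sup_f\ \operatorname{depth}_\mu(f),
\]
where $\mu$ ranges over the Borel probability measures on $\R^d$ and $f$ over the $k$-flats.

This is also the optimal leading constant for point sets: Every $n$-point set has a $k$-flat at depth at least $c(k,d)n$, and some $n$-point set in general position has none deeper than $c(k,d)n+o(n)$. Indeed, a random sample approximates $\mu$ uniformly on halfspaces, and by compactness a small enough perturbation of the sample does not increase the maximum depth.

Rado's centerpoint theorem \cite{Rado} gives $c(0,d)=1/(d+1)$, and clearly $c(d-1,d)=1/2$. Bukh, Matou\v{s}ek, and Nivasch \cite{BMN10} proved that $c(d-2,d)\ge(d-1)/(2d-1)$. Their \emph{centerflat conjecture} predicts that $c(k,d)=(k+1)/(k+d+1)$ in general; see \cite{PR} for a recent mention.

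Bukh and Nivasch \cite{BN} proved that $c(1,d)\le 2/(d+2)$, using the \emph{stretched grid} of \cite{BMN11}. They conjectured that the same set gives the upper bound for every $k$, and outlined an argument that they left incomplete. As for lower bounds, projecting and applying Rado's theorem gives $c(k,d)\ge1/(d-k+1)$. Magazinov and P\'or \cite{MP} added $1/(3(d-k+1)^3)$ to this for $1\le k\le d-2$ (see also \cite{BKM}). A theorem of Klartag \cite{Klartag} implies that $c(d-r,d)\to1/2$ for fixed $r$.

In this paper we decide every case of the conjecture.

\begin{theorem}\label{thm_main}
For all $0\le k<d$ we have
\[
c(k,d)\le\frac{k+1}{k+d+1},
\]
with equality if and only if $k\in\{0,\,d-2,\,d-1\}$.
\end{theorem}

Thus, $c(d-2,d)=(d-1)/(2d-1)$, and the bound $2/(d+2)$ for lines is not tight for any $d\ge4$. The counterexample is the stretched grid itself. (Daum-Sadon and Nivasch \cite{DN} found numerical evidence of a similar change at $d=4$ in the problem of stabbing simplices by a line.)

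The gap given by this proof is small. Other constructions give much larger gaps at the two ends of the range $1\le k\le d-3$.

\begin{theorem}\label{thm_lines}
We have $c(1,d)\le(1+1/\sqrt3)/d+O(d^{-3/2})$. Here $1+1/\sqrt3<1.578$.
\end{theorem}

\begin{theorem}\label{thm_codim}
For fixed $r\ge3$ we have $c(d-r,d)\le\frac12-\Omega\bigl((d\log d)^{-r/(2r-2)}\bigr)$.
\end{theorem}

The conjectured value in the last case is $1/2-\Theta(1/d)$. On the other hand, the conjecture is never off by more than a logarithmic factor:

\begin{theorem}\label{thm_lower}
There is an absolute constant $c_0>0$ such that $c(k,d)\ge c_0k/(d\log(2d/k))$ for all $1\le k<d$.
\end{theorem}

We do not determine $c(k,d)$ for any $1\le k\le d-3$. In particular, we only know that $d\cdot c(1,d)$ is asymptotically between $1$ and $1+1/\sqrt3$.

\section{The stretched grid and infinitesimals}

As suggested in a footnote of \cite{BN}, we build the stretched grid from infinitely large numbers.

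Let $R_0=\R$. For $j\ge1$, let $R_j$ be the field of Hahn series $\sum_\gamma b_\gamma T_j^\gamma$, with coefficients in $R_{j-1}$ and with exponents forming a reverse well-ordered subset of $\R$. The sign of a series is that of its leading coefficient. Each $R_j$ is real closed \cite{Alling}.

For a nonzero vector $w$ over $R_j$, let $\deg w$ be the largest exponent of $T_j$ occurring in it, and let $\lc w$ be the vector of coefficients of $T_j^{\deg w}$. Set $\deg0=-\infty$.

We regard $w=(w_0,\ldots,w_j)\in R_j^{j+1}$ as the affine function $w_0+\sum_iw_ix_i$, and we write $w'=(w_0,\ldots,w_{j-1})$. For $y\in[-\infty,\infty]$, let $[y]$ be the point of $[0,1]$ nearest to $y$. The \emph{balance} of $w\ne0$ is defined by $\varphi_0(w)=\sgn w_0$ and
\[
\varphi_j(w)=[y]\,\varphi_{j-1}(\lc w')+(1-[y])\sgn w_j,\qquad y=\deg w'-\deg w_j,
\]
where a term with coefficient $0$ is omitted. The function $\varphi_j$ is odd, and it equals $1$ on nonnegative vectors. The definition also shows that, for $j\ge1$,
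\begin{equation}\label{eq_stable}
\varphi_j(w+v)=\varphi_j(w)\qquad\text{whenever }\deg v<\deg w-1.
\end{equation}

\begin{lemma}\label{lem_transfer}
Suppose that $\sup_{w\in V\setminus0}\varphi_d(w)\ge\Phi$ for every $r$-dimensional subspace $V\subseteq R_d^{d+1}$. Then $c(d-r,d)\le(1-\Phi)/2$.
\end{lemma}

\begin{proof}
Fix an integer $m$, and consider the grid of points $(T_1^{s_1},\ldots,T_j^{s_j})$ with all $s_i\in\{0,1/m,\ldots,(m-1)/m\}$. On a layer with $s_j>y$, the function $w$ has the sign of $w_j$. On a layer with $s_j<y$, it can be nonnegative only where $\lc w'$ is. By induction on $j$, the fraction of the grid on which $w\ge0$ is therefore at most $(1+\varphi_j(w))/2+j/m$.

Hence the following first-order statement holds in $R_d$: There exist $K_1,\ldots,K_d>1$ such that every $r$-dimensional space of affine functions has a nonzero member that is nonnegative on at most a fraction $(1-\Phi)/2+(d+1)/m$ of the grid $\{(K_1^{a_1},\ldots,K_d^{a_d}):a_i\in\{0,\ldots,m-1\}\}$. By Tarski's transfer principle \cite{BCR}, it also holds in $\R$. Apply it to the functions vanishing on a given $(d-r)$-flat, and let $m\to\infty$.
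\end{proof}

\subsection{Configurations}

Our induction has the same shape as the one outlined in \cite{BN}, but it uses no covering families. Instead, we let an adversary add point masses to the grid.

A \emph{configuration} $\C$ at \emph{level} $j\ge1$ consists of a subspace $V\subseteq R_j^{j+1}$ of \emph{dimension} $r\ge1$, a real \emph{mass} $Z\ge0$, and finitely many \emph{atoms}. An atom is a nonzero linear functional $a$ on $V$ with a real weight $\beta_a>0$. Put
\[
F_\C(w)=Z\varphi_j(w)+\sum_a\beta_a\sgn a(w),\qquad e(\C)=Z-\sum_a\beta_a.
\]
We call $e(\C)$ the \emph{excess}. Proportional atoms are always merged, by adding or subtracting their weights; this preserves $F_\C$ and cannot decrease the excess.

Let $\|\C\|$ be the supremum of $|F_\C(w)|$ over all $w\in V\setminus0$ at which no atom vanishes. By \eqref{eq_stable}, $F_\C$ is locally constant at such $w$. So excluding finitely many further hyperplanes does not change $\|\C\|$.

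We use two operations on configurations of dimension $r\ge2$.

\paragraph{Restriction.} Let $b$ be a nonzero functional on $V$, and let $\beta$ be the weight of the atom proportional to $b$, or $0$ if there is none. The configuration $\C|b$ is obtained by deleting that atom and restricting the rest to $\ker b$. Moving a generic point of $\ker b$ slightly to either side shows that
\begin{equation}\label{eq_restrict}
\|\C\|\ge\beta+\|\C|b\|,\qquad\text{while}\qquad e(\C|b)\ge e(\C)+\beta.
\end{equation}

\paragraph{Reduction.} Let $V_0=\{u\in V:u_j=0\}$. Suppose that $V_0\ne V$ and $(0,\ldots,0,1)\notin V$. Choose $r-1$ coordinates on which a basis of $V_0$ has a minor of largest absolute value. Let $u_1,\ldots,u_{r-1}$ be the basis of $V_0$ that forms the identity matrix on these coordinates; by Cramer's rule, $\deg u_i=0$. Let $v\in V$ vanish on these coordinates and have $v_j=1$.

The vectors $\lc u_1',\ldots,\lc u_{r-1}',\lc v'$ are linearly independent. Let $\overline V$ be their span, and let $\overline V_0$ be the span of the first $r-1$ of them. The nonzero vectors of these spaces are the $\lc w'$ with $w\in V\setminus0$ and $w\in V_0\setminus0$, respectively. Also,
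\[
z=\deg v'=\min\{\deg w':w\in V,\ w_j=1\}.
\]
So $\overline V$, $\overline V_0$, and $z$ depend only on $V$. We call $z$ the \emph{threshold} of $V$. The \emph{height} of an atom $a$ is
\[
h(a)=\deg a(v)-\max_i\deg a(u_i)\in[-\infty,\infty].
\]

For real $y\ge z$ and $\lambda\in R_{j-1}^r$, consider the vector $w=\sum_{i<r}\lambda_iu_i+\lambda_rT_j^{-y}v$. For $\lambda$ outside finitely many hyperplanes,
\begin{equation}\label{eq_zoom}
F_\C(w)=Z[y]\,\varphi_{j-1}(\overline w)+Z(1-[y])\sgn\lambda_r+\sum_a\beta_a\sgn a_y(\lambda).
\end{equation}
Here $\overline w$ is $\sum_{i<r}\lambda_i\lc u_i'$, plus $\lambda_r\lc v'$ if $y=z$, and $a_y$ is the functional with coefficient vector $\lc\bigl(a(u_1),\ldots,a(u_{r-1}),T_j^{-y}a(v)\bigr)$. Note that $a_y$ is proportional to $\lambda_r$ if and only if $h(a)>y$, and that it does not involve $\lambda_r$ if $h(a)<y$.

For $y=z$, the right-hand side of \eqref{eq_zoom} defines a configuration $\C'$ on $\overline V$ at level $j-1$, with $\|\C'\|\le\|\C\|$. We call it the \emph{reduction} of $\C$.

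\section{Proof of Theorem~\ref{thm_main}}

\begin{lemma}\label{lem_bound}
Every configuration of dimension $r$ at level $j$ satisfies
\[
\|\C\|\ge\frac{r-1}{2j+1-r}\,e(\C).
\]
\end{lemma}

\begin{proof}
We use induction on $j$. Write $e=e(\C)$; we may assume that $r\ge2$ and $e>0$. If $V$ contains $(0,\ldots,0,1)$, then perturbing this vector gives $\|\C\|\ge e$, which suffices. This covers the case $r=j+1$, so from now on $2\le r\le j$.

If $V_0=V$, we choose a basis $u_1,\ldots,u_r$ of $V$ as above and take leading coefficients. This gives a configuration at level $j-1$ of the same dimension, with no larger norm and no smaller excess. So $\|\C\|\ge(r-1)e/(2j-1-r)$.

Otherwise the reduction $\C'$ is defined. Let $\zeta=Z(1-[z])$, let $s$ be the total weight of the atoms of height greater than $z$, and let $\beta$ be the weight of the atom of $\C'$ proportional to $\lambda_r$. Then $\beta\ge\zeta-s$, and so
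\begin{equation}\label{eq_excess}
e(\C')\ge e-(\zeta-s)-\beta\ge e-2\beta.
\end{equation}
Apply the induction hypothesis to $\C'$, and also to $\C'|\lambda_r$ using \eqref{eq_restrict}:
\begin{align}
\|\C\|&\ge\frac{r-1}{2j-1-r}\,e(\C')\ge\frac{r-1}{2j-1-r}\,(e-2\beta),\label{eq_one}\\
\|\C\|&\ge\beta+\frac{r-2}{2j-r}\,(e-\beta).\label{eq_two}
\end{align}
The first bound decreases with $\beta$ and the second increases. At $\beta=e/(2j+1-r)$, both equal $(r-1)e/(2j+1-r)$.
\end{proof}

We next examine when Lemma~\ref{lem_bound} is nearly sharp. Fix $d$, and let $\delta>0$ be sufficiently small in terms of $d$. Implicit constants depend only on $d$, and $x\approx y$ means $|x-y|=O(\delta)$. The lemmas below are applied a bounded number of times, so the constants stay bounded.

A configuration of dimension $r\ge2$ at level $j\le d$ is \emph{tight} if its mass and weights are integers, $Z\le2d$, and
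\[
e(\C)=2j+1-r,\qquad\|\C\|\le r-1+O(\delta).
\]

\begin{lemma}\label{lem_tight}
Let $\C$ be tight.
\begin{enumerate}
\item[(a)] If $r\ge3$, then $\C|a$ is tight for every atom $a$.
\item[(b)] If $r\le j$, then $\C'$ is defined, $0<z<1$, and $Z(1-z)\approx s+1$. Every atom of height greater than $z$ has $a(v)<0$. After rounding its mass and weights, $\C'$ is tight, has mass $Z-s-1\ge1$, and has $\lambda_r$ as an atom.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), Lemma~\ref{lem_bound} and \eqref{eq_restrict} give
\[
r-1+O(\delta)\ge\beta_a+\|\C|a\|\ge\beta_a+\frac{r-2}{2j+2-r}\,e(\C|a).
\]
Here $\beta_a\ge1$ and $e(\C|a)\ge2j+2-r$ are integers, so both take their least values.

For (b), the two cases in which $\C'$ is undefined give $\|\C\|\ge r-1+\Omega(1)$, by the previous proof. So $\C'$ is defined. Now \eqref{eq_one} gives $e(\C')\le e-2+O(\delta)$, and \eqref{eq_two} gives $\beta\le1+O(\delta)$. By \eqref{eq_excess} and $\beta\ge\zeta-s$, it follows that $\beta\approx1$, $\zeta\approx s+1$, and $e(\C')\approx e-2$. Since $\beta\approx\zeta-s$, each atom of height greater than $z$ must become a negative multiple of $\lambda_r$. Both $\zeta$ and $Z[z]\ge e(\C')$ are positive, so $0<z<1$. Rounding changes the norm by $O(\delta)$.
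\end{proof}

From now on, reductions of tight configurations are rounded.

\begin{lemma}\label{lem_nomerge}
If $\C$ is tight, $r=3$, and $j\ge3$, then $s=0$.
\end{lemma}

\begin{proof}
Suppose $s\ge1$. We will find two tight configurations on the same space whose masses differ by $1$.

Let $y\in(z,1)$ differ from all heights. Put $t=Z(y-z)$, and let $N$ be the total weight of the atoms with $z<h(a)<y$. In \eqref{eq_zoom}, the coefficient of $\sgn\lambda_3$ is
\[
Z(1-y)-(s-N)\approx1-(t-N).
\]
The remaining terms do not involve $\lambda_3$. They form a $2$-dimensional configuration on $\overline V_0$ of excess at least $2j-3+t-N-O(\delta)$. By Lemma~\ref{lem_bound},
\[
2+O(\delta)\ge|1-(t-N)|+1+\frac{t-N}{2j-3}.
\]
Since $2j-3\ge3$, this implies
\begin{equation}\label{eq_window}
-O(\delta)\le t-N\le2-\frac1{j-1}+O(\delta).
\end{equation}
Among the atoms of height greater than $z$, let $a$ have the least height $h$. The parameter $t$ ranges up to $Z(1-z)\approx s+1\ge2$. Applying \eqref{eq_window} just below $\min(h,1)$ shows that $h<1$; applying it on both sides of $h$ gives
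\begin{equation}\label{eq_height}
1-O(\delta)\le Z(h-z)\le2-\frac1{j-1}+O(\delta).
\end{equation}

Say that $\deg a(u_1)\ge\deg a(u_2)$. Then $\ker a$ has the basis
\[
u_2-\frac{a(u_2)}{a(u_1)}\,u_1,\qquad v-\frac{a(v)}{a(u_1)}\,u_1.
\]
Delete the last coordinate of these vectors. The first then has degree $0$, and its leading vector is $\lc u_2'$ plus a multiple of $\lc u_1'$. The second has degree $h$, because $h>z$, and its leading vector is a nonzero multiple of $\lc u_1'$. Hence $\ker a$ has threshold $h$, and $(\C|a)'$ is a configuration on $\overline V_0$.

By Lemma~\ref{lem_tight}, both $(\C|a)'$ and $\C'|\lambda_3$ are tight. Their masses are integers within $O(\delta)$ of $Zh$ and $Zz$, respectively. By \eqref{eq_height}, they are $Z_1+1$ and $Z_1$ for some $Z_1$.

Both configurations live on $\overline V_0$, at level $j-1\ge2$. Let $y_0$ be the threshold of $\overline V_0$. By Lemma~\ref{lem_tight}(b), both $Z_1y_0$ and $(Z_1+1)y_0$ are within $O(\delta)$ of integers. So $y_0\approx0$ or $y_0\approx1$. But the same lemma says that $Z_1y_0$ and $Z_1(1-y_0)$ are at least $1-O(\delta)$, a contradiction.
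\end{proof}

\begin{lemma}\label{lem_plane}
No tight configuration with $r=3$ and $j=2$ has total atom weight $n\ge2$.
\end{lemma}

\begin{proof}
Here $V=R_2^3$ and $Z=n+2$. List the atoms with multiplicity as $w\mapsto-\ip{p^i}{w}$, for $1\le i\le n$. Since $\varphi_2=1$ on positive vectors and $\|\C\|\le2+O(\delta)$, every $p^i$ is nonnegative.

Put $M(w)=(n+2)(1+\varphi_2(w))/2$. For generic $w$ we have $F_\C(w)=2M(w)-2\#\{i:\ip{p^i}{w}>0\}-2$. Perturbing in the directions $\pm(1,1,1)$, we obtain for every $w\ne0$
\begin{equation}\label{eq_count}
\#\{i:\ip{p^i}{w}\ge0\}-O(\delta)\le M(w)\le\#\{i:\ip{p^i}{w}>0\}+2+O(\delta).
\end{equation}
For $\eta>0$ in $R_2$, let $m(\eta)=M(\eta,\eta,-1)=(n+2)[\deg\eta]$. Taking $\eta=T_2$ in \eqref{eq_count} shows that $p^i_0+p^i_1>0$ for all $i$. Scale so that $p^i_0+p^i_1=1$, and put $\eta_i=p^i_2$. Taking $w=(0,0,-1)$ shows that $\eta_i>0$. Order the atoms so that $\eta_1\le\eta_2\le\cdots$. Then \eqref{eq_count} gives
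\[
m(\eta_1)\le2+O(\delta),\qquad m(\eta_2)\le3+O(\delta).
\]

Let $\varepsilon=T_1^{-2}$ and $\theta=\varphi_1(\lc(p^1_1,-p^1_0))$, and define
\[
w_\pm(\eta)=(\varepsilon\pm p^1_1,\ \varepsilon\mp p^1_0,\ -\varepsilon/\eta).
\]
By \eqref{eq_stable}, $M(w_\pm(\eta))=m(\eta)(1\pm\theta)/2$. Both $w_+(\eta_1)$ and $w_-(\eta_1)$ vanish on $p^1$. So both values of $M$ are at least $1-O(\delta)$, which forces $\theta\approx0$.

Both vectors $w_\pm(\eta_2)$ are nonnegative on $p^1$. Their values on $p^2$ are opposite, so one of them is also nonnegative on $p^2$. For that one, \eqref{eq_count} gives $M\ge2-O(\delta)$. However, $M\approx m(\eta_2)/2\le3/2+O(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $r=d-k$, and let $V\subseteq R_d^{d+1}$ have dimension $r$. Let $\C$ be the configuration on $V$ with mass $2d+1-r=k+d+1$ and no atoms. By Lemma~\ref{lem_bound}, $\|\C\|\ge r-1$. So Lemma~\ref{lem_transfer} gives
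\[
c(k,d)\le\frac12\Bigl(1-\frac{d-k-1}{k+d+1}\Bigr)=\frac{k+1}{k+d+1}.
\]
For $k\in\{0,d-2,d-1\}$, the matching lower bounds were recalled in the introduction.

Now let $1\le k\le d-3$, and suppose that $\|\C\|\le r-1+\delta$ for some $V$. Then $\C$ is tight. As long as the dimension exceeds $3$, reduce and then restrict to the kernel of the unique atom. By Lemma~\ref{lem_tight}, we reach a tight configuration of dimension $3$ at level $k+3$, with no atoms and mass $2k+4$.

Reduce $k+1$ more times. By Lemma~\ref{lem_nomerge}, each reduction lowers the mass by exactly $1$. We arrive at a tight configuration at level $2$ with mass $k+3$ and excess $2$. Its total atom weight is $k+1\ge2$, contradicting Lemma~\ref{lem_plane}.

Thus $\|\C\|>r-1+\delta$ for every $V$, where $\delta$ depends only on $d$. Lemma~\ref{lem_transfer} now gives the strict inequality.
\end{proof}

\section{Proof of Theorem~\ref{thm_lines}}

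We recall some notions from \cite{BN}. For $a\in[0,1]^d$ and $0\le i\le d$, let $C_i(a)$ be the set of $s\in[0,1]^d$ with $s_i\ge a_i$ and with $s_l\le a_l$ for all $l>i$. For $i=0$ the first condition is dropped. A \emph{stair-halfspace} is a set $\bigcup_{i\in I}C_i(a)$ with $\emptyset\ne I\subsetneq\{0,\ldots,d\}$.

The next lemma is implicit in \cite{BN} for the uniform measure.

\begin{lemma}\label{lem_stair}
Let $\rho$ be a probability measure on $[0,1]^d$ with continuous marginals. If every two points of $[0,1]^d$ lie in a common stair-halfspace of measure at most $\tau$, then $c(1,d)\le\tau$.
\end{lemma}

\begin{proof}
Given $0<\varepsilon<1$, choose reals with $K_0^\varepsilon>d$ and $K_i^\varepsilon>dK_{i-1}^2$. Let $\mu$ be the image of $\rho$ under $x(s)=(K_1^{s_1},\ldots,K_d^{s_d})$. A line that misses the box $x([0,1]^d)$ has depth $0$. So let $\ell$ meet the box in the segment from $x(p)$ to $x(q)$, and let $H=\bigcup_{i\in I}C_i(a)$ be the stair-halfspace given for $p$ and $q$. With $x_0=1$ and $a_0=0$, put
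\[
w(x)=\sum_{i\in I}K_i^{\varepsilon-a_i}x_i-\sum_{i\notin I}K_i^{-a_i}x_i.
\]
If $s\in C_i(a)$ with $i\in I$, then the $i$-th term of $w(x(s))$ outweighs all the negative terms together. If $s\in C_i(a)$ with $i\notin I$, and $|s_l-a_l|\ge2\varepsilon$ for all $l$, then it outweighs all the positive terms together.

Hence $\ell$ is disjoint from the compact convex part of the box where $w\le0$. This part has measure at least $1-\tau-o(1)$ as $\varepsilon\to0$, uniformly in $\ell$. Some halfspace contains $\ell$ and misses it.
\end{proof}

We also need an elementary inequality.

\begin{lemma}\label{lem_ineq}
For all $A,B>0$ there exist $\alpha_1,\alpha_2\ge0$ with $\alpha_1+\alpha_2\ge\sqrt3$ and the following property. If $0<a\le A$, $0<b\le B$, and $X,Y,n_1,n_2\ge0$ satisfy
\begin{equation}\label{eq_system}
X\ge bn_1,\qquad X+Y\ge Bn_1,\qquad Y\ge an_2,\qquad X+Y\ge An_2,
\end{equation}
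then $\alpha_1n_1+\alpha_2n_2\le X/a+Y/b$.
\end{lemma}

\begin{proof}
Put $\kappa=\sqrt{A/B}$ and $L=X/a+Y/b$. Suppose first that $\kappa\ge2$. If $a\le B$, then $L\ge(X+Y)/B\ge\kappa^2n_2$. Otherwise,
\[
L\ge\frac{X+Y}a+Y\Bigl(\frac1B-\frac1a\Bigr)\ge\Bigl(\frac Aa+\frac aB-1\Bigr)n_2\ge(2\kappa-1)n_2.
\]
So $(\alpha_1,\alpha_2)=(0,3)$ works. The case $\kappa\le1/2$ is symmetric.

For $1/2<\kappa<2$, let
\[
\alpha_1=\tfrac14(\sqrt3+1/\kappa)^2-1,\qquad\alpha_2=\tfrac14(\sqrt3+\kappa)^2-1.
\]
These are positive, and $\alpha_1+\alpha_2\ge\sqrt3$. Also $\kappa^2-\alpha_2=(\sqrt3\kappa-1)^2/4\ge0$, and likewise $\alpha_1\le\kappa^{-2}$.

Multiplying $a,b,X,Y$ by a common factor greater than $1$ preserves $L$ and \eqref{eq_system}. So by symmetry we may assume $a=A$. Then $L-\alpha_2n_2\ge X/A+\theta Y$, where $\theta=1/b-\alpha_2/A\ge0$. If $\theta\ge1/A$, this is at least $n_1/\kappa^2\ge\alpha_1n_1$. Otherwise it equals $\theta(X+Y)+(1/A-\theta)X$, which is at least
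\[
\Bigl(\frac Bb+\frac{(1+\alpha_2)b}A-1-\frac{\alpha_2}{\kappa^2}\Bigr)n_1
\ge\Bigl(\frac{2\sqrt{1+\alpha_2}}\kappa-1-\frac{\alpha_2}{\kappa^2}\Bigr)n_1=\alpha_1n_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_lines}]
Let $d$ be large and $M=\lceil\sqrt d\,\rceil$. Write $d+1=N+D$, where $D$ is the largest integer for which $N>D/\sqrt3+4M$. Thus $D=d/(1+1/\sqrt3)-O(\sqrt d)$.

Define $\rho$ as follows. Choose $u$ uniformly in $[N,d+1)$, and set $s_1=\cdots=s_{N-1}=(u-N)/D$. Choose $s_N,\ldots,s_d$ independently, with $s_{\lfloor u\rfloor}$ uniform in $[1/2,1]$ and the others uniform in $[0,1/2]$. The event $\lfloor u\rfloor=j$ is called \emph{strip $j$}. We multiply all measures by $D$, so that each strip has mass $1$.

By Lemma~\ref{lem_stair}, it is enough to show that every two points $p,q$ lie in a stair-halfspace of mass at most $1+1/M$. Suppose that $p,q$ do not.

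Let $z_i=\max(p_i,q_i)$. Color strip $j$ \emph{red} if $p_j\ge q_j$, and \emph{blue} otherwise. Let $g_j$ be the fraction of strip $j$ on which $s_j\le z_j$, rounded up to a multiple of $1/M$, and put $g(u)=g_{\lfloor u\rfloor}$. Let $A$ and $B$ be the largest values of $g$ on red and on blue strips ($0$ if there are none). The set $\bigcup_{i<N}C_i(z)$ contains $p$ and $q$ and has mass at most $\sum g_j$. So by symmetry we may assume $A>0$.

For every strip $j$ we have $\min(p_j,q_j)<1/2$. Otherwise, replace the $j$-th coordinate of $z$ by $\min(p_j,q_j)$ to get a point $a$. Then $C_j(a)$ contains $p$ and $q$, and it lies in strip $j$ up to a null set.

For $0\le i<N$, let $I_i$ be the set of $u$ for which $(s_1,\ldots,s_{N-1})$ lies in $C_i(p_1,\ldots,p_{N-1})$. These are intervals with disjoint interiors. Let $j$ be blue with $g_j>0$, and put $a=(p_1,\ldots,p_{j-1},z_j,\ldots,z_d)$. Then $p\in C_i(a)$ and $q\in C_j(a)$. The mass of $C_j(a)$ is at most $1-g_j+1/M$, so the mass of $C_i(a)$ exceeds $g_j$. Moreover, $C_i(a)$ misses every blue strip $l<j$, since $a_l=p_l<1/2$. Hence
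\begin{equation}\label{eq_survive}
\int_{I_i\setminus\{\text{blue strips }l<j\}}g(u)\,du>g_j.
\end{equation}
In the same way, $q$ defines intervals $J_0,\ldots,J_{N-1}$ that satisfy \eqref{eq_survive} with the colors exchanged.

Call strip $j$ a \emph{record} if $g_j>0$ and $g_j>g_l$ for all $l>j$ of the same color. There are at most $2M$ records. Cut $[N,d+1)$ into \emph{windows} at the endpoints of the records. All but at most $4M$ of the intervals $I_i$ lie within a window, up to endpoints, and the same holds for the $J_i$.

Fix a window. Let $X$ and $Y$ be the integrals of $g$ over its red and blue parts. Let $n_1$ and $n_2$ be the numbers of intervals $I_i$ and $J_i$ within it. Let $a$ be the largest value of $g$ on a red strip in or above the window; if this is $0$, put $a=A$ instead. Define $b$ likewise for blue.

We claim that $X+Y\ge An_2$ and $Y\ge an_2$. The first follows from the red version of \eqref{eq_survive}, with $g_j=A$. For the second there are three cases:
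\begin{itemize}
\item If the window is a red record, then $n_2=0$, since each $J_i$ has $g$-integral greater than $A$.
\item If $g$ vanishes on the red strips in and above the window, then $X=0$, and the first inequality applies.
\item Otherwise, $a=g_j$ for a red record $j$ above the window, and \eqref{eq_survive} applies to this $j$.
\end{itemize}
If $B=0$, the claim gives $n_2=0$ in every window, so $N\le4M$, which is false. So $B>0$, and by symmetry all of \eqref{eq_system} holds.

The length of the window is at least $X/a+Y/b$. Summing Lemma~\ref{lem_ineq} over the windows gives $\sqrt3\,(N-4M)\le D$, contrary to the choice of $D$.
\end{proof}

\section{Flats of fixed codimension}

Here we combine a random construction with the harmonic-analysis method for discrepancy lower bounds, which goes back to Beck (see \cite{Mat}). We use one fact about the hemispherical transform \cite{Rubin}: On the unit sphere of $\R^r$, the operator
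\[
Sg(u)=\int\sgn\ip uw\,g(w)\,dw
\]
multiplies the spherical harmonics of odd degree $l$ by a factor of absolute value $\Theta(l^{-r/2})$.

\begin{proof}[Proof of Theorem~\ref{thm_codim}]
Constants depend only on $r$. Let $n=\lceil Cd\log d\rceil$ and $\varrho=\gamma n^{-1/(r-1)}$, with $C$ large and $\gamma$ small. Take independent standard Gaussian points $x_1,\ldots,x_n\in\R^d$. Let $\mu$ be the average of the uniform measures on the balls of radius $n^{-4}$ around them.

Write a flat as $\{x:Ax=b\}$, where $A$ has $r$ orthonormal rows. With probability tending to $1$, we have $|x_i|\le n$ for all $i$ and $\sum_i\ip\theta{x_i}^2\le2n$ for all unit vectors $\theta$. Then flats with $|b|>3$ have depth less than $1/4$.

Take an $n^{-5}$-net, of size $n^{O(d)}$, of the pairs $(A,b)$ with $|b|\le3$. For a pair in the net, put $y_i=Ax_i-b$ and $u_i=y_i/|y_i|$. Call $i$ \emph{bad} if $|y_i|<1/n$, or if $u_i$ is within $4\varrho$ of $\pm u_l$ for some $l<i$. The $u_i$ have bounded density. So, given the earlier points, $i$ is bad with probability $O(\gamma^{r-1}+1/n)$. For small $\gamma$, the probability that more than $n/4$ indices are bad is therefore at most $e^{-n}$. For large $C$, we can fix the points so that this happens for no pair in the net.

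Now take any $(A,b)$ with $|b|\le3$, and let $\nu$ be the image of $\mu$ under $x\mapsto(Ax-b)/|Ax-b|$. Define the $u_i$ using the nearest pair in the net. For good $i$, the image of the $i$-th ball lies within $O(n^{-3})<\varrho$ of $u_i$, and the caps of radius $2\varrho$ around the points $\pm u_i$ are disjoint.

So there is a smooth odd function $f$ on the sphere, with $|f|\le1$ and with derivatives of each order $t\le2r$ bounded by $O(\varrho^{-t})$, that equals $1$ on the images of the good balls. Then $\int f\,d\nu\ge1/2$. By the fact above and interpolation of Sobolev norms, $f=Sg$ with $\|g\|_2=O(\|f\|_{H^{r/2}})=O(\varrho^{-r/2})$.

Put $F(w)=\int\sgn\ip uw\,d\nu(u)$. Then $\int gF=\int f\,d\nu\ge1/2$. Since $F$ is odd, some $w$ has $F(w)\le-\Omega(\varrho^{r/2})$. The halfspace $\ip w{Ax-b}\ge0$ contains the flat and has measure $(1+F(w))/2$.
\end{proof}

\section{A lower bound}

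Like Klartag \cite{Klartag}, we put the measure in isotropic position on the sphere and then project at random. The estimate is of the kind used for Gelfand widths \cite{GG}. We need two known results.

\emph{Forster's theorem} \cite{Forster}: Given at least $N$ vectors in $\R^N$, every $N$ of them independent, there is an invertible linear map whose normalized images $x$ satisfy $\E_x\ip wx^2=|w|^2/N$ for all $w$.

\emph{Gordon's theorem} \cite{Gordon}: Let $W\subset\R^N$ be a closed set of unit vectors, and let $g$ be a standard Gaussian vector. If $\E_g\sup_{w\in W}\ip wg<k/\sqrt{k+1}$, then some $k\times N$ matrix has kernel disjoint from $W$.

\begin{proof}[Proof of Theorem~\ref{thm_lower}]
It suffices to consider a large finite set in general position. Lift it to the hyperplane $x_0=1$ in $\R^N$, where $N=d+1$, and apply Forster's theorem. Put $m=\E_xx$. Let $W$ be the set of unit vectors $w\perp m$ for which $\ip wx>0$ holds for at most an $\varepsilon$-fraction of the points.

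For $w\in W$, the Cauchy--Schwarz inequality gives
\[
\E_x|\ip wx|=2\,\E_x\ip wx_+\le2\sqrt{\varepsilon/N}.
\]
Truncating $\ip xg$ at $\tau=\sqrt{2\ln(1/\varepsilon)}$, we get
\[
\ip wg=N\,\E_x\ip wx\ip xg\le2\tau\sqrt{N\varepsilon}+\sqrt N\,\bigl(\E_x(|\ip xg|-\tau)_+^2\bigr)^{1/2}.
\]
Since $\E_g(|\ip xg|-\tau)_+^2\le e^{-\tau^2/2}=\varepsilon$, it follows that
\[
\E_g\sup_{w\in W}\ip wg\le(2\tau+1)\sqrt{N\varepsilon}.
\]
For $\varepsilon=c_0k/(d\log(2d/k))$ with $c_0$ small, this is less than $\sqrt{k/2}\le k/\sqrt{k+1}$.

Take a $(k+1)$-dimensional subspace containing $m$ and the rows of the matrix given by Gordon's theorem. Every nonzero $w$ orthogonal to it is positive on more than an $\varepsilon$-fraction of the points. In the original coordinates, $m$ is a positive combination of the lifted points. So the subspace meets the hyperplane $x_0=1$ in a $k$-flat, and every halfspace containing this flat contains more than an $\varepsilon$-fraction of the points.
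\end{proof}

\end{document}
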